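\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Strange meson production from in-medium transition rates: exact yields for a hot and expanding medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many $\bar K$ and $\phi$ mesons are produced by a given set of in-medium, off-shell meson-baryon transition rates. The Kadanoff-Baym equations for a meson in homogeneous, expanding matter are solved without gradient expansion. For an exponentially falling density and a self-energy linear in it, we obtain a closed solution for any number of coupled channels and any energy dependence, in which the spectral function is replaced by an Omn\`es function of the phase of the forward amplitude. For general analytic density histories, including resonances that shift and melt, we prove two-sided bounds on the yield. At fixed gain and loss rates, an energy-independent collisional width of any size raises the $\phi$ yield by at most 6\% under typical conditions. The customary folding with the spectral function gives instead a factor that grows exponentially as the mass cutoff is lowered.
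\end{abstract}

Strange mesons created near threshold in heavy-ion collisions carry information on the meson-baryon interaction in compressed matter \cite{Hartnack}, complementary to that from kaonic atoms \cite{Friedman}. Antikaons are fed mainly by strangeness exchange, $\pi Y\to\bar KN$, and acquire a large width in the medium. The origin of the $\phi$ is less clear. The ratio $\phi/K^-=0.52\pm0.16$ measured by HADES in Au$+$Au collisions at $1.23$~AGeV \cite{HADES} has been attributed both to decays of heavy resonances \cite{Steinheimer} and to secondary reactions combined with collisional broadening \cite{Song22}.

Cabrera, Tolos, Aichelin and Bratkovskaya \cite{Cabrera15,Cabrera14} calculated the off-shell $\bar KN$ transition probabilities ${\cal P}_{ij}$ at finite density and temperature in a chiral unitary approach. With the SU(6) model of \cite{Gamermann} they also found $K^*Y\to\phi N$ cross sections of $10$-$100$~mbarn. Yields were to follow by folding the rates with spectral functions in off-shell transport \cite{CassingJuchem}, a programme since carried out within the Parton-Hadron-String Dynamics (PHSD) approach \cite{Song21,Song22}. There a meson is created with a mass drawn from the local spectral function and returns to its vacuum mass distribution as the medium dilutes. Knoll \cite{Knoll} gave the corresponding decoupling formula and pointed out that it is unproven for large widths. The full quantum evolution has been studied numerically in other settings \cite{Juchem,Schenke}. Here we replace the folding step by an exact result, Eq.~(\ref{eq:W}), and derive the bounds (\ref{eq:phasebound}) and (\ref{eq:general}) on the yield. They show that the folding formula fails for broad states.

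We follow one meson mode of vacuum energy $\omega_q$ and measure energies by $\nu=\omega-\omega_q$. At a reference density $\rho_{\rm r}$ the coupled-channel calculation provides an optical potential, analytic for ${\rm Im}\,\nu>0$,
\begin{equation}
U(\nu)=-|U(\nu)|\,e^{i\delta(\nu)},\qquad
\Gamma(\nu)=-2\,{\rm Im}\,U(\nu)=\sum_j\Gamma_j(\nu).
\end{equation}
Here $\delta$ is the phase of the forward amplitude averaged over the nucleons, with $\delta<\pi/2$ for attraction. The partial width $\Gamma_j$ is ${\cal P}_{ij}$ integrated over the nucleon distribution and the phase space of channel $j$. The inverse reaction creates mesons at the rate $\Gamma_jn_j$. For dilute mesons and thermal partners, detailed balance gives $n_j(\nu)=z_je^{-(\omega_q+\nu)/T}$, where $z_j$ is the product of the fugacities in channel $j$ divided by that of the nucleon. Elastic rescattering counts as one of the channels, and its $n_j$ is an input like the others.

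The coupling of the mode to a fixed number of nucleons scales as the inverse square root of the volume. With $g(t)=\sqrt{\rho(t)/\rho_{\rm r}}$ we therefore take, for the annihilation operator,
\begin{equation}
i\dot a(t)=g(t)\int^t dt'\,\tilde U(t-t')g(t')a(t')+g(t)\xi(t),
\label{eq:Langevin}
\end{equation}
where $U(\nu)=\int_0^\infty ds\,e^{i\nu s}\tilde U(s)$ and
$\langle\xi^\dagger(t')\xi(t)\rangle=\int\frac{d\nu}{2\pi}e^{-i\nu(t-t')}\sum_j\Gamma_jn_j$.
This is the operator form of the Kadanoff-Baym equations with prescribed self-energies. It defines our model: memory and off-shell effects are kept in full, while spatial gradients, flow, antiparticle mixing and the vacuum decay width are omitted. We assume that $U$ is bounded and that $\Gamma\geq\Gamma_{\min}>0$, so that $\epsilon\leq\delta\leq\pi-\epsilon$ for some $\epsilon>0$. The value of $\Gamma_{\min}$ may be arbitrarily small.

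The yield is expressed by the usual distorted-wave formula \cite{Knoll}. Let $u$ be the unique solution of the Volterra equation
\begin{equation}
\dot u(t)=ig(t)\int_t^\infty dt'\,\tilde U(t'-t)v(t'),\qquad v=gu,\qquad u(\infty)=1.
\label{eq:u}
\end{equation}
If the coupling starts at $t_0$, integration of $d(ua)/dt$ gives $a(\infty)=u(t_0)a(t_0)-i\int_{t_0}^\infty dt\,v\,\xi$. For $t_0\to-\infty$ the medium thus produces the occupation
\begin{equation}
n_{\rm out}=\int d\nu\,W(\nu)\sum_j\frac{\Gamma_j(\nu)}{\Gamma(\nu)}\,n_j(\nu),\qquad
W=\frac{\Gamma|\hat v|^2}{2\pi},\qquad \hat v(\nu)=\int dt\,e^{-i\nu t}v(t).
\label{eq:yield}
\end{equation}
Likewise, integration of $d|u|^2/dt$ gives
\begin{equation}
1-|u(t_0)|^2=\int\frac{d\nu}{2\pi}\,\Gamma(\nu)\Big|\int_{t_0}^\infty dt\,e^{-i\nu t}v(t)\Big|^2 .
\label{eq:flux}
\end{equation}
Hence $v$ is square integrable, and an initial meson survives with probability $1-\int W d\nu$. The weight $W$ takes the place of the spectral function.

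Our first result holds for $\rho\propto e^{-\gamma t}$ and any such $U(\nu)$. For almost every $\nu$,
\begin{equation}
W(\nu)=\frac{2}{\gamma}\,\frac{\sin\delta(\nu)}{1+e^{2\pi\nu/\gamma}}\,
\exp\left\{{\rm P}\!\!\int\frac{d\nu'}{\gamma}\,\delta(\nu')
\left[\tanh\frac{\pi\nu'}{\gamma}-\coth\frac{\pi(\nu'-\nu)}{\gamma}\right]\right\},
\label{eq:W}
\end{equation}
with P the principal value. The coupled-channel dynamics thus enters the yield only through the phase $\delta$ and the branching ratios $\Gamma_j/\Gamma$.

To prove this we set $\gamma=1$, $g=e^{-t/2}$, and turn (\ref{eq:u}) into a difference equation. The function $\Phi(w)=iU(iw)$ is bounded in ${\rm Re}\,w>0$, with ${\rm Re}\,\Phi\geq\Gamma_{\min}/2$. Its logarithm is therefore bounded, and at $w=-i\nu$ it has imaginary part $\theta(\nu)=\delta(\nu)-\pi/2$. The Schwarz formula gives, with a real constant $C$,
\begin{equation}
\ln\Phi(w)=C+\frac{i}{\pi}\int dy\,\theta(y)\left[\frac{1}{w+iy}+\frac{iy}{1+y^2}\right].
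\end{equation}
With the digamma function $\psi$ we define
\begin{equation}
\ln Q(w)=C\left(w-\tfrac12\right)+\frac{i}{\pi}\int dy\,\theta(y)
\left[\psi(w+iy)-\psi(\tfrac12+iy)+\frac{iy\,(w-\frac12)}{1+y^2}\right].
\label{eq:Q}
\end{equation}
The bracket is $O(y^{-2})$, so $Q$ is analytic for ${\rm Re}\,w>0$. It satisfies $Q(\frac12)=1$ and, since $\psi(w+1)-\psi(w)=1/w$, also $Q(w+1)=\Phi(w)Q(w)$. Writing $\Gamma_{\rm E}$ for Euler's function, we obtain
\begin{equation}
F(w)\equiv\Gamma_{\rm E}(\tfrac12-w)\,Q(w),\qquad -(w+\tfrac12)F(w+1)=\Phi(w)F(w).
\label{eq:difference}
\end{equation}

Next we show that $F$ is the Laplace transform of $v$. From ${\rm Im}\,\psi(\frac12+iy)=\frac\pi2\tanh\pi y$,
\begin{equation}
\ln|Q(\tfrac12-i\nu)|=\frac12\int dy\,\theta(y)\,[\tanh\pi y-\tanh\pi(y-\nu)]
\leq\left(\frac\pi2-\epsilon\right)|\nu| .
\end{equation}
The derivative $(\ln Q)'$ is bounded in any half-plane ${\rm Re}\,w\geq x_0>0$, because $\ln\Phi$ is bounded and $\psi'(w)-1/w=O(|w|^{-2})$. The same estimate thus holds, up to an additive constant, in every vertical strip in that half-plane. As $\Gamma_{\rm E}$ supplies a factor $e^{-\pi|\nu|/2}$, $F$ decays exponentially in such strips. For $0<c<\frac12$ we may then put
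\begin{equation}
v(t)=\int_{c-i\infty}^{c+i\infty}\frac{dw}{2\pi i}F(w)e^{-wt},\qquad
u(t)=e^{t/2}v(t)=1+\int_{c-i\infty}^{c+i\infty}\frac{dw}{2\pi i}F(w+1)e^{-(w+1/2)t}.
\end{equation}
The last form follows by moving the contour one unit to the right, across the pole at $w=\frac12$ with residue $-1$, and it shows that $u(\infty)=1$. Differentiating it and using (\ref{eq:difference}) gives $\dot u=g\int\frac{dw}{2\pi i}\Phi Fe^{-wt}$. This is (\ref{eq:u}), since the integral operator there multiplies $e^{-wt}$ by $U(iw)=-i\Phi(w)$.

It remains to take the modulus on the real energy axis. As $c\to0$ we have $e^{ct}v\to v$ in mean square, so $\hat v(\nu)$ is the boundary value of $F$ at $w=-i\nu$. Using $\Gamma=2|\Phi|\sin\delta$ and $|\Gamma_{\rm E}(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$, we find $W=\sin\delta\,|Q(w)Q(w+1)|/\cosh\pi\nu$. In this product the constant $C$ and the subtraction term of (\ref{eq:Q}) cancel. The identity ${\rm Im}[\psi(iy)+\psi(1+iy)]=\pi\coth\pi y$ leaves
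\begin{equation}
\ln|Q(w)Q(w+1)|={\rm P}\!\!\int dy\,\theta(y)\,[\tanh\pi y-\coth\pi(y-\nu)],
\end{equation}
where the principal value arises from the pole of $\psi$ at the origin. The bracket integrates to $2\nu$, so the term $-\pi/2$ in $\theta$ contributes a factor $e^{-\pi\nu}$. This completes the proof of (\ref{eq:W}).

The consequences are best seen in the variable $X=e^{-2\pi\nu/\gamma}$, in which (\ref{eq:W}) is the discontinuity of an Omn\`es function \cite{Omnes},
\begin{equation}
W\,|d\nu|=\frac{{\rm Im}\,\Omega(X+i0)}{\pi(1+X)}\,dX,\qquad
\Omega(\zeta)=\exp\left[\frac{1+\zeta}{\pi}\int_0^\infty\frac{\delta\,dX'}{(X'+1)(X'-\zeta)}\right].
\end{equation}
Because $\epsilon\leq\delta\leq\pi-\epsilon$, $\Omega$ obeys an unsubtracted dispersion relation with no pole or other singular term \cite{AD}. With $\langle\cdots\rangle=\int d\nu\,W\cdots$ it reads
\begin{equation}
\left\langle\frac{1+X}{X+\lambda}\right\rangle=\Omega(-\lambda),\qquad\lambda>0.
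\label{eq:disp}
\end{equation}
At $\lambda=1$ we get $\int Wd\nu=1$, so the initial state is forgotten. At $\lambda=e^{2\pi\Delta/\gamma}$ the fraction exceeds $\frac12$ for $\nu<-\Delta$. Moreover, in units $\gamma=1$,
$-\ln\Omega(-\lambda)=\int dy\,\delta\,[\tanh\pi(y+\Delta)-\tanh\pi y]\geq2\int_{-\Delta}^0\delta\,dy-2\ln2$,
where we used $\delta<\pi$ and $\int_0^\infty(1-\tanh\pi y)dy=(\ln2)/\pi$. Production far below the mass shell is thus limited by
\begin{equation}
\int_{-\infty}^{-\Delta}d\nu\,W(\nu)\leq8\exp\left[-\frac2\gamma\int_{-\Delta}^0d\nu\,\delta(\nu)\right].
\label{eq:tail}
\end{equation}

For a common fugacity $z$ we write $n_{\rm out}={\cal E}\,n_{\rm eq}$, where $n_{\rm eq}=ze^{-\omega_q/T}$ contains the vacuum energy. The whole medium effect is then ${\cal E}=\langle X^{\vartheta/\pi}\rangle$, with $\vartheta=\gamma/2T$. For $\alpha=\vartheta/\pi<1$ we insert $X^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty d\lambda\,\lambda^{\alpha-1}X/(X+\lambda)$ and use (\ref{eq:disp}):
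\begin{equation}
{\cal E}=\frac{\sin\vartheta}{\pi}\int_0^\infty d\lambda\,\lambda^{\alpha-1}\,
\frac{\lambda\,\Omega(-\lambda)-1}{\lambda-1}.
\label{eq:E}
\end{equation}
Raising $\delta$ at any energy lowers $\Omega(-\lambda)$ for $\lambda>1$ and raises it for $\lambda<1$. The integrand decreases in both cases, so ${\cal E}$ is a decreasing functional of the phase. For constant $\delta$ one has $\Omega=(-\zeta)^{-\delta/\pi}$, and a beta integral gives ${\cal E}=\sin\delta/\sin(\delta-\vartheta)$. Therefore $\vartheta<\delta_1\leq\delta(\nu)\leq\delta_2$ implies
\begin{equation}
\frac{\sin\delta_2}{\sin(\delta_2-\vartheta)}\leq{\cal E}\leq\frac{\sin\delta_1}{\sin(\delta_1-\vartheta)},
\label{eq:phasebound}
\end{equation}
and both limits are attained. A realistic amplitude has thresholds and may satisfy $\delta\geq\delta_1$ only for $\nu>-\Delta$. The upper bound still holds for the yield from that region. Indeed, the bracket in (\ref{eq:W}) is positive for $\nu'<\nu$, so replacing $\delta$ by $\max(\delta,\delta_1)$ below $-\Delta$ can only increase $W$ above $-\Delta$. The remaining weight is bounded by (\ref{eq:tail}).

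We illustrate this for antikaons with $T=75$~MeV and $\gamma=50$~MeV, the dilution rate of a sphere of radius $6$~fm expanding at $0.5c$ \cite{Knoll}, so that $\vartheta=1/3$. The following numbers treat the phase as constant and are estimates only. A potential $U=(-50-40i)$~MeV at normal density, typical of chiral unitary models, gives ${\cal E}=1.9$. The deeper but more absorptive value $(-72-100i)$~MeV quoted in \cite{Oura} gives ${\cal E}=1.4$. Their order is opposite to that of the mass-shift factors $e^{-{\rm Re}\,U/T}=1.9$ and $2.6$. Isospin enters through the mixture of $K^-p$ and $K^-n$ amplitudes in $\delta$. With a proton fraction of $0.4$ and scattering lengths of about $(-0.7+0.9i)$~fm and $(0.6+0.7i)$~fm \cite{Ikeda}, one finds ${\cal E}=1.10$ for $K^-$ and $0.98$ for $\bar K^0$.

A real fireball has finite opacity, and the self-consistent $\bar KN$ amplitude changes with density as the $\Lambda(1405)$ melts. To include both effects we treat the resonance-hole excitations as additional damped modes, as in the pseudomode method \cite{Garraway}. Now $a$ is a vector whose first component is the meson, and
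\begin{equation}
i\dot a=M(t)a+L(t)b(t),\qquad M=H-\tfrac i2LL^\dagger .
\label{eq:matrix}
\end{equation}
Here $H$ is Hermitian and the $b_j$ are independent reservoirs with flat spectra and occupation $n_{\rm eq}e^{-\nu/T}$. The density dependence of $H$ and $L$ may be nonlinear. We assume that $M$ and $L$ are bounded and analytic in the strip $0\leq{\rm Im}\,t\leq1/2T$. Before and after the collision the meson row of $M$ vanishes integrably, uniformly in the strip, while the resonances remain damped. Let $S$ be the probability that an initial meson survives, and put $t_+=t+i/2T$ and $D=i(M-M^\dagger)$. Our second result is that, for constants $d_2\geq d_1>0$,
\begin{equation}
d_1LL^\dagger\leq D\leq d_2LL^\dagger\ \ \mbox{at all }t_+
\quad\Longrightarrow\quad
\frac{1-S}{d_2}\leq\frac{n_{\rm out}}{n_{\rm eq}}\leq\frac{1-S}{d_1}.
\label{eq:general}
\end{equation}
On the real axis $D=LL^\dagger$, so $d_1$ and $d_2$ measure only how much the medium changes within a time $1/2T$.

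For the proof, let the row vector $u$ solve $\dot u=iuM$ with $u(\infty)=(1,0,\dots)$. As before,
$n_{\rm out}=n_{\rm eq}\int\frac{d\nu}{2\pi}e^{-\nu/T}\|\hat v\|^2$, now with $v=uL$. On any horizontal line $d\|u\|^2/dt=uDu^\dagger$. Thus $\|u\|\leq1$ on the real axis, and $u$ is bounded in the strip because $M$ is. For $t\to\pm\infty$ the resonance components of $u$ and the meson row of $M$ tend to zero, so $u(t_+)-u(t)\to0$. Consequently
\begin{equation}
\int dt\,(uDu^\dagger)(t_+)=\int dt\,\|v(t)\|^2=1-S .
\label{eq:shiftedflux}
\end{equation}
By the hypothesis in (\ref{eq:general}), $v$ is then square integrable on both edges of the strip. It is bounded and analytic inside, so its Fourier transforms on the two edges differ by the factor $e^{-\nu/2T}$ (Paley-Wiener theorem). Parseval's identity gives
$n_{\rm out}=n_{\rm eq}\int dt\,(uLL^\dagger u^\dagger)(t_+)$, and comparison with (\ref{eq:shiftedflux}) proves the claim.

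A varying fugacity is described by a noise amplitude proportional to $\sqrt{n_{\rm eq}(t)}$. If this factor is bounded and analytic in the strip, the same proof applies with $n_{\rm eq}(1-S)$ replaced by $\int|n_{\rm eq}(t_+)|\,d\|u(t_+)\|^2$. Cooling is covered as well if local equilibrium is defined in the time variable $\int T\,dt$, in which (\ref{eq:matrix}) keeps its form and the temperature equals one.

Consider as an example a melting resonance. The meson has a background potential $-\frac12\Gamma_b(r+i)$ and couples with strength $V\propto\sqrt\rho$ to a mode of energy $E_R+U_R$ and width $\Gamma_R=\Gamma_0+\Gamma_c$. Here $\Gamma_b,U_R,\Gamma_c\propto\rho$, and each width has its own reservoir. We write $\rho(t_+)=|\rho|e^{i\eta}$ and now define $\vartheta=\sup_t|\eta|<\pi/2$, which reduces to $\gamma/2T$ for exponential dilution. With all couplings evaluated at $|\rho|$, we have $LL^\dagger={\rm diag}(\Gamma_b,\Gamma_R)$ and
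\begin{equation}
D=\begin{pmatrix}\Gamma_b(\cos\eta+r\sin\eta)&-2V\sin\frac\eta2\\[2pt]
-2V\sin\frac\eta2&\Gamma_0+\Gamma_c\cos\eta-2U_R\sin\eta\end{pmatrix}.
\end{equation}
Gershgorin's theorem for $(LL^\dagger)^{-1/2}D(LL^\dagger)^{-1/2}$ gives $d_1=\cos\vartheta-\kappa$ and $d_2=1+\kappa$, with
\begin{equation}
\kappa=\sup_t\left[\max\left(|r|,\frac{2|U_R|}{\Gamma_R}\right)\sin\vartheta
+\frac{2V}{\sqrt{\Gamma_b\Gamma_R}}\sin\frac\vartheta2\right].
\end{equation}
The bound applies whenever $\kappa<\cos\vartheta$, wherever the resonance lies.

We now turn to the $\phi$. The medium modification adopted in \cite{Song22} is an energy-independent width, $\Gamma=25~{\rm MeV}\times\rho/\rho_0$, without mass shift. This is the case $\kappa=0$. For constant branching ratios each channel contributes in proportion to $z_j\Gamma_j$, and (\ref{eq:general}) becomes
\begin{equation}
1\leq\frac{n_{\rm out}}{n_{\rm shell}}\leq\frac1{\cos\vartheta},\qquad
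n_{\rm shell}=\left(1-e^{-\int\Gamma dt}\right)e^{-\omega_q/T}\sum_j\frac{\Gamma_j}{\Gamma}z_j ,
\label{eq:phi}
\end{equation}
where $n_{\rm shell}$ solves the ordinary on-shell rate equation. This holds for a width of any size, and the upper limit is reached for an opaque source with exponential dilution. For the compression-expansion profile $\rho\propto\cosh^{-2}(\gamma t/2)$ one has $\vartheta=\gamma/2T$. For $\rho\propto(1+t^2/\tau^2)^{-3/2}$ one has $\vartheta=\frac32\arcsin[1/(2T\tau)]$. With the above $T$ and $\gamma$, or with $\tau=6$~fm/$c$, both give $1/\cos\vartheta=1.06$.

Equation (\ref{eq:phi}) also fixes the role of the $K^*Y$ channels of \cite{Cabrera15}. However large its cross section, such a channel contributes at most $z_je^{-\omega_q/T}/\cos\vartheta$, where $z_j$ contains two strange fugacities. If strangeness is so undersaturated that $z_j$ lies below the channel average, a larger cross section lowers the yield of an opaque source.

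The narrowness of $W$ does not rest on analyticity. For the $\phi$ one has $v=\sqrt\Gamma e^{-\chi/2}$ with $\chi(t)=\int_t^\infty\Gamma dt'$. Since $(2\dot\Gamma+\Gamma^2)\Gamma e^{-\chi}=d(\Gamma^2e^{-\chi})/dt$, any differentiable history that begins and ends at zero density satisfies
\begin{equation}
\int d\nu\,\nu^2W=\int dt\,\dot v^2=\frac14\int dt\,\Gamma e^{-\chi}\,(\dot\Gamma/\Gamma)^2 .
\end{equation}
The same identity is known in statistics for hazard rates \cite{Efron}. The root-mean-square distance from the mass shell is therefore at most $\frac12\sup|\dot\Gamma/\Gamma|$, whatever the width.

We can now test the folding prescription. It creates mesons with the spectral function $A=\Gamma/(\nu^2+\Gamma^2/4)$ and lets them escape with probability $e^{-\chi}$ \cite{Knoll}. For exponential dilution and $\delta=\pi/2$, with $y=\Gamma/\gamma$,
\begin{equation}
W_{\rm fold}=\frac{\gamma}{2\pi}\int_0^\infty\frac{ye^{-y}\,dy}{\nu^2+\gamma^2y^2/4}
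\geq\frac{\gamma/2\pi}{\nu^2+3\gamma^2/2},
\qquad\mbox{whereas}\qquad
W=\frac1{\gamma\cosh(\pi\nu/\gamma)} .
\end{equation}
The inequality is Jensen's. At $\gamma=50$~MeV, folding places at least $5\%$ of the weight more than $150$~MeV below the mass shell, where the exact weight is $5\times10^{-5}$. With a cutoff at $\nu=-\Delta$ the folded yield grows as $e^{\Delta/T}/\Delta^2$. At the three-pion threshold, $\Delta\simeq8T$, the folded enhancement is at least $\frac1{3\pi}\int_{-\infty}^8dx\,e^x/(x^2+\frac23)>7$, against the exact $1.06$. This number refers to the Lorentzian of our model and would differ for a relativistic line shape.

The discrepancy can be traced to the collision term. The first-order transport equation in the form derived by Leupold, Eq.~(3.48) of \cite{Leupold}, reads here
$\partial_tf+\partial_\nu(\nu f\,\dot\Gamma/\Gamma)=(2/A)(An-f)$,
with $f$ the meson distribution per $d\nu/2\pi$ and $n=n_{\rm eq}e^{-\nu/T}$. Folding amounts to replacing the rate $2/A$ by $\Gamma$, which lets far off-shell mesons live much too long. Keeping $2/A$ and integrating along the characteristics $\nu\propto\Gamma$, we obtain the weight
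$\frac1\pi\int dt\,e^{-2/(\gamma A)}=\frac{2}{\pi\gamma}K_0(2|\nu|/\gamma)$.
It gives ${\cal E}=(1-\vartheta^2)^{-1/2}$, in agreement with $1/\cos\vartheta$ through order $\vartheta^2$. This is an independent check of our solution, and it identifies the factor that a test-particle simulation should retain.

Our results take the amplitudes and the populations of the reaction partners as input, and they refer to homogeneous matter. They are not a prediction of the HADES multiplicities, nor do they determine by how much a full PHSD calculation would change. Within this setting they convert coupled-channel rates into $\bar K$ and $\phi$ yields without the folding approximation, and they exclude the low-mass tail of a $\phi$ with energy-independent collisional width as a source of sizable enhancement. Explanations of the $\phi/K^-$ ratio that rely on this tail should be checked against Eq.~(\ref{eq:phi}).

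\section*{Acknowledgments}
The exponential coupling is borrowed from Demkov's two-level model \cite{Demkov}, and solvable multilevel models with separable coupling and other time dependences are found in \cite{Sinitsyn}. Solutions of $Q(w+1)=\Phi(w)Q(w)$ are known in probability theory, for a different class of $\Phi$, as Bernstein-gamma functions \cite{Patie}. The semiclassical cancellation of the absolute reaction rate in an opaque source is discussed in \cite{Hartnack,Knoll}.

\end{document}
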